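\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{firstthm}{Theorem 1}
\newtheorem*{secondthm}{Theorem 2}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Homology of Normal Subgroups of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 3$ and let $p$ be an odd prime. We show that the last nonzero mod $p$
homology group of every nontrivial normal subgroup of infinite index in the level
$p$ subgroup of $\Out(F_n)$ is infinite dimensional. The same holds rationally for
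normal subgroups of $\Out(F_n)$ lying in the Torelli group. In $\Aut(F_n)$, the
only exceptions are groups of inner automorphisms. This extends the infinite
generation of the homology of the Torelli group, due to Smillie--Vogtmann and
Bestvina--Bux--Margalit, to all these subgroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $F_n$ be the free group of rank $n$. Its \emph{outer automorphism group}
$\Out(F_n)$ is the quotient of $\Aut(F_n)$ by the group $\Inn(F_n)$ of inner
automorphisms. For $\ell\geq 0$, the \emph{level $\ell$ subgroups}
$\Aut(F_n)[\ell]$ and $\Out(F_n)[\ell]$ are the kernels of the actions on
$H_1(F_n;\Z/\ell\Z)$. The level $0$ subgroups are the \emph{Torelli groups}.
A subgroup is \emph{virtually normal} if its normalizer has finite index.

Let $k$ be $\Q$ or $\Fp$. We put $\ell=0$ if $k=\Q$, $\ell=p$ if $k=\Fp$ with $p$
odd, and $\ell=4$ if $k=\mathbb{F}_2$. For a group $N$ of finite cohomological
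dimension, let $a(N)$ be the largest integer $q$ with $H_q(N;k)\neq 0$. We call
$H_{a(N)}(N;k)$ the \emph{top homology} of $N$. Note that $a(N)$ may be smaller
than the cohomological dimension of $N$.

By Schreier's theorem, a nontrivial normal subgroup of infinite index in a free
group has infinitely generated first homology. For $\Out(F_n)$ with $n\geq 3$ this
fails, since Magnus showed that the Torelli group is finitely generated. The
question is then whether infinite generation must appear in some higher degree.
Equivalently, can an infinite regular covering of the moduli space of graphs with
level structure, other than the universal one, have finitely generated homology?
Our two main results show that it cannot.

\begin{firstthm}
Let $n\geq 3$. Let $N$ be a nontrivial virtually normal subgroup of infinite index
in $\Out(F_n)$ which is contained in $\Out(F_n)[\ell]$. Then the top homology of
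$N$ is infinite dimensional over $k$.
\end{firstthm}

\begin{secondthm}
Let $n\geq 3$. Let $N$ be a nontrivial virtually normal subgroup of $\Aut(F_n)$
which is contained in $\Aut(F_n)[\ell]$. Then the top homology of $N$ is finite
dimensional over $k$ if and only if $N$ is a subgroup of finite index of
$\Inn(F_n)$ or of $\Aut(F_n)$.
\end{secondthm}

The closest earlier results concern the Torelli group. Smillie and Vogtmann used
Euler characteristics to prove that its total homology is not finitely generated
when $n>2$ is even or less than $100$ (\cite{sv1}, \cite{sv2}). Krsti\'c and
McCool proved that $\Aut(F_3)[0]$ is not finitely presented \cite{km}. Bestvina,
Bux and Margalit proved that $\Out(F_n)[0]$ has dimension $2n-4$, and infinitely
generated homology in that degree, for all $n\geq 3$ \cite{bbm}. Infinite
generation of the total homology passes formally to the terms of the Johnson
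filtration, although these are finitely generated groups in a stable range
\cite{cep}. But $\Out(F_n)$ has uncountably many normal subgroups \cite{dgo}, and
we know of no earlier result on the homology of all of them. For subgroups of
products of limit groups, there are theorems of a similar kind in \cite{bhms}.

Theorem 1 applies, for instance, to the kernel of $\Out(F_n)\to\Out(F_n/R)$ for a
characteristic subgroup $R\subset[F_n,F_n]F_n^{\ell}$, to the normal closure of any
subset of $\Out(F_n)[\ell]$, and, when $\ell>0$, to the kernel of any linear
representation of $\Out(F_n)[\ell]$, whenever these are nontrivial and of infinite
index.

Suppose that $N$ is an arbitrary infinite virtually normal subgroup of infinite
index in $\Out(F_n)$. Theorem 1 shows that its subgroup of finite index
$N\cap\Out(F_n)[3]$ has infinitely generated integral homology. We make no claim
about the homology of $N$ itself in this generality.

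Suppose that $n=2$. Then Theorem 1 remains true, by Schreier's theorem, but
Theorem 2 fails for $k=\Fp$. Indeed, $\Aut(F_2)$ contains the pure mapping class
group of a sphere with five punctures as a subgroup of finite index, and the five
point-pushing subgroups of the latter are pairwise incommensurable.

Theorem 1 is deduced from Theorem 2 by passing to the preimage in $\Aut(F_n)$. To
prove Theorem 2, we suppose that the top homology of $N$ is finite dimensional and
give an algebraic description of $a(N)$: \emph{every abelian subgroup of maximal
rank meets $N$ in a group of rank exactly $a(N)$}. Since $N$ is not assumed to be
finitely generated, and homology with trivial coefficients does not pass to
subgroups, this does not follow from the usual formulas for cohomological
dimension. One inequality is a variant of Fel'dman's theorem on extensions (see
\cite{bi}), proved like the acyclicity lemma of Peskine and Szpiro \cite{ps}. The
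other combines unipotent coefficients with the fact that a nonzero cycle of top
dimension cannot bound. Gaboriau and No\^us used this fact for $\ell^2$-homology
\cite{gn}.

We then compare various abelian groups of twists. They lie in fiber products of
copies of $\Aut(F_2)$, versions of which appear in \cite{bkk}, \cite{bw} and
\cite{gn}. The comparison leaves only the values $1$, $2n-3$ and $2n-2$ for $a(N)$.
The first value detects $\Inn(F_n)$, the point-pushing subgroup of $\Aut(F_n)$.
(Ranks of abelian groups of twists serve to recognize the point-pushing subgroups
of surface braid groups in \cite{iim}.) The second value is impossible, and the
third forces finite index.

The paper is arranged as follows. Section \ref{sec:preliminaries} lists the known
results that we use. Sections \ref{sec:quotient} and \ref{sec:cycles} contain the
two inequalities, and Section \ref{sec:flats} combines them. Section
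\ref{sec:factors} describes the fiber products, and Section \ref{sec:counting}
reduces $a(N)$ to three values. The first two values are treated in Sections
\ref{sec:inner} and \ref{sec:codim}. Theorems 1 and 2 are proved in Section
\ref{sec:main}.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $n\geq 3$, $F=F_n$, and
\[
d=2n-2 .
\]
We write $[g,h]=ghg^{-1}h^{-1}$ and $\ad_w(g)=wgw^{-1}$. We use the following
results.

\begin{itemize}
\item[(A)] The groups $\Aut(F)[\ell]$ and $\Out(F)[\ell]$ are torsion-free, by
\cite{bt} and Minkowski's lemma. A torsion-free subgroup of $\Aut(F)$ has
cohomological dimension at most $d$, and it has a finite classifying space if its
index is finite \cite{cv}.
\item[(B)] Abelian subgroups of $\Out(F)$, and hence of $\Aut(F)$, are finitely
generated \cite{bfh}.
\item[(C)] The finitely generated group $\Out(F)[0]$ is residually torsion-free
nilpotent \cite{bl}. The groups $\Aut(F)[p]$ and $\Out(F)[p]$ are residually
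$p$ for every prime $p$ (\cite{p}, Theorem 1.4).
\item[(D)] The powers of the augmentation ideal $I$ of $kF$ have zero intersection
(see \cite{pa}).
\item[(E)] A finitely generated group $B$ with $H^1(B;kB)\neq 0$ has more than one
end. It therefore acts on a tree without inversions, with finite edge stabilizers,
and with no global fixed point \cite{s}.
\end{itemize}

\begin{prop}
\label{prop:positive}
If $N$ is a nontrivial subgroup of $\Out(F)[\ell]$ or of $\Aut(F)[\ell]$, then
$a(N)\geq 1$.
\end{prop}

\begin{proof}
By (C), a nontrivial subgroup of $\Out(F)[\ell]$ maps onto $\Z$ if $k=\Q$, and onto
$\Z/p\Z$ if $k=\Fp$. A nontrivial subgroup of $\Aut(F)[\ell]$ either maps onto such
a subgroup or is free.
\end{proof}

\begin{prop}
\label{prop:preimage}
Let $N\subset\Out(F)[\ell]$ be a subgroup with preimage $\widetilde N$ in
$\Aut(F)$. Then $a(\widetilde N)=a(N)+1$, and the top homology of $\widetilde N$ is
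a sum of $n$ copies of the top homology of $N$.
\end{prop}

\begin{proof}
The group $N$ acts trivially on $H_1(F;k)=k^n$. Hence the corner term of the
Hochschild--Serre spectral sequence of $\widetilde N\to N$ is
$E^2_{a(N),1}=H_{a(N)}(N;k)^n$.
\end{proof}

A finite dimensional $kN$-module $V$ is \emph{unipotent} if all its composition
factors are trivial. By induction on the dimension,
\begin{equation}
\label{eq:unipotent}
H_q(N;V)=0\qquad\text{if $V$ is unipotent and $q>a(N)$.}
\end{equation}
Unipotence is preserved by sums, duals, tensor products and exterior powers. The
group $\Aut(F)$ acts on the finite dimensional spaces $\Lambda_j=kF/I^j$. These are
unipotent modules for $\Aut(F)[\ell]$, because $I^i/I^{i+1}$ is a quotient of
$H_1(F;k)^{\otimes i}$. By (D), a nontrivial automorphism acts nontrivially on some
$\Lambda_j$.

\section{bounding the quotient}
\label{sec:quotient}

In this section, $G$ is a group of cohomological dimension at most $d$, and $N$ is
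a normal subgroup whose top homology is finite dimensional. We bound the size of
$Q=G/N$ in terms of $a=a(N)$.

\begin{prop}
\label{prop:depth}
For every subgroup $B$ of $Q$, there are a free $kB$-module $L$ and an integer $j$
with $0\leq j\leq d-a$ such that $H^j(B;L)\neq 0$.
\end{prop}

\begin{proof}
Replacing $G$ by the preimage of $B$, we may assume that $B=Q$. Take a free
resolution of $k$ over $kG$ of length $d$. Its $N$-coinvariants form a complex
$C_*$ of free $kQ$-modules with homology $H_*(N;k)$. By the definition of $a$, the
sequence
\[
0\to C_d\to\dots\to C_{a+1}\to C_a\to C_a/\partial C_{a+1}\to 0
\]
is exact. Its last nonzero term contains $H=H_a(N;k)$.

Suppose that the conclusion fails, and let $L$ be a free $kQ$-module. Since $H$ is
finite dimensional, $\Hom_k(H,L)=H^*\otimes L$ is again free. Hence
\[
\Ext^j_{kQ}(H,L)=H^j(Q;H^*\otimes L)=0\qquad\text{for } 0\leq j\leq d-a .
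\]
Dimension shifting along the exact sequence now embeds
$\Hom_{kQ}(H,C_a/\partial C_{a+1})$ in $\Ext^{d-a}_{kQ}(H,C_d)=0$. This is absurd,
as $H\neq 0$.
\end{proof}

\begin{cor}
\label{cor:quotient}
The following hold.
\begin{itemize}
\item[(i)] If $Q$ contains $\Z^r$, then $r\leq d-a$.
\item[(ii)] If $Q$ contains $\Z^r\times B$ with $B$ infinite and $r\geq 0$, then
$r<d-a$.
\item[(iii)] If $a=d-1$, then $H^1(B;kB)\neq 0$ for every infinite finitely
generated subgroup $B$ of $Q$.
\end{itemize}
\end{cor}

\begin{proof}
With free coefficients $L$, the cohomology of $\Z^r$ is concentrated in degree $r$,
where it equals the module of coinvariants $L_{\Z^r}$. This gives (i). If $L$ is
free over $\Z^r\times B$, then $H^j(\Z^r\times B;L)=H^{j-r}(B;L_{\Z^r})$. This
vanishes for $j\leq r$, since an infinite group has no nonzero invariants in a free
module. This gives (ii). In (iii) we must have $j=1$, and $H^1(B;-)$ commutes with
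direct sums because $B$ is finitely generated.
\end{proof}

\section{cycles of top dimension}
\label{sec:cycles}

In this section, we obtain lower bounds for $a(N)$. Again, $N$ is a normal subgroup
of a group $G$ of cohomological dimension at most $d$.

We say that a subgroup $S$ of $G$ is \emph{closed in $G$} if, for each
$g\in G\setminus S$, there are a finite dimensional $kG$-module $V$, unipotent as a
$kN$-module, and a vector $v\in V$ which is fixed by $S$ but not by $g$.

\begin{prop}
\label{prop:cycles}
Suppose that $G/N$ is a finitely generated abelian group of rank $r$, and that $G$
has a closed subgroup $S$ with $H_d(S;k)\neq 0$. Then $d\leq a(N)+r$.
\end{prop}

\begin{proof}
Let $P_*$ be a free resolution of $k$ over $kG$ of length $d$. By Shapiro's lemma,
there is a nonzero cycle $\zeta$ in $P_d\otimes_{kG}k[G/S]$. This space is a direct
sum of copies of $k[G/S]$, so $\zeta$ involves finitely many distinct cosets
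$g_1S,\dots,g_hS$.

Taking a direct sum of modules, we find $V$ as above and an $S$-invariant vector
$v$ such that $g_1v,\dots,g_hv$ are distinct. Replace $V$ by
$\bigoplus_{0\leq j<h}V^{\otimes j}$ and $v$ by $\sum_{0\leq j<h}v^{\otimes j}$.
The vectors $g_iv$ then become linearly independent, since any one of $h$ distinct
points is separated from the others by a polynomial of degree less than $h$. The
map $k[G/S]\to V$, $gS\mapsto gv$, therefore carries $\zeta$ to a nonzero cycle.
There are no nonzero boundaries in degree $d$, so $H_d(G;V)\neq 0$.

Choose $G_1\supset N$ of finite index in $G$ with $G_1/N\cong\Z^r$. The functor
$H_d(G;-)$ is left exact, and $V$ embeds in $k[G/G_1]\otimes V$. Hence
$H_d(G_1;V)\neq 0$. On the other hand, $H_i(\Z^r;H_q(N;V))$ vanishes for $i>r$ and,
by \eqref{eq:unipotent}, for $q>a(N)$. The Hochschild--Serre spectral sequence
gives $d\leq a(N)+r$.
\end{proof}

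\section{ranks of intersections with flats}
\label{sec:flats}

From here through Section \ref{sec:codim}, we fix a nontrivial virtually normal
subgroup $N$ of $\Aut(F)$, contained in $\Aut(F)[\ell]$, whose top homology is
finite dimensional. We put $a=a(N)$, so that $1\leq a\leq d$.

Let $\Gamma$ be the normalizer of $N$ in $\Aut(F)[\ell]$ if $\ell>0$, and in
$\Aut(F)[3]$ if $\ell=0$. It is torsion-free, contains $N$, and has finite index in
$\Aut(F)$. Let $Q=\Gamma/N$. Choose $m\geq 1$ such that $\Gamma$ contains the
$m$-th power of every automorphism of $F$. We are free to replace $m$ by a
multiple.

A \emph{flat} is a subgroup of $\Aut(F)$ isomorphic to $\Z^d$.

\begin{prop}
\label{prop:rank}
For every flat $T$, the group $T\cap N$ has rank $a$.
\end{prop}

\begin{proof}
Let $S$ be a maximal abelian subgroup of $\Gamma$ containing $T\cap\Gamma$. By (A)
and (B), $S$ is a flat commensurable with $T$. Let $G=SN$, and let $r$ be the rank
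of $G/N$. Then $T\cap N$ has rank $d-r$. By Corollary \ref{cor:quotient}(i),
$d-r\geq a$.

Let $g\in G\setminus S$. By maximality, $g$ fails to commute with some $s\in S$.
Hence their actions on some $\Lambda_j$ do not commute. The operator $s$, regarded
as a vector in $\Hom_k(\Lambda_j,\Lambda_j)$, is fixed by $S$ but not by $g$. Thus
$S$ is closed in $G$, and Proposition \ref{prop:cycles} gives $d-r\leq a$.
\end{proof}

\section{free factors of rank two}
\label{sec:factors}

In this section, we describe a subgroup $M$ of $\Aut(F)$ which contains many flats.

Let $X$ be a basis of $F$. Suppose that $e\in X^{\pm1}$ and that $w$ is a word in
$X$ not involving $e^{\pm 1}$. We let $\rho_e(w)$ be the automorphism which sends
$e$ to $ew$ and fixes the remaining basis elements. We also put $\rho_0(w)=\ad_w$.

Choose distinct $x,y\in X$. Put $A=\langle x,y\rangle$, $Z=X\setminus\{x,y\}$, and
$E=Z\cup Z^{-1}\cup\{0\}$. Note that $|E|=d-1$. Let
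\[
M=\{\phi\in\Aut(F)\ :\ \phi(A)=A \text{ and } \phi(z)\in AzA \text{ for all } z\in Z\}.
\]
For $\phi\in M$, let $\pi_0(\phi)=\phi|_A$. For $e\in E\setminus\{0\}$, write
$\phi(e)=u_e\,e\,v_e$ with $u_e,v_e\in A$, and let
$\pi_e(\phi)=\ad_{v_e}\circ\,\phi|_A\in\Aut(A)$.

\begin{prop}
\label{prop:fiberproduct}
The map $(\pi_e)_{e\in E}$ is an isomorphism from $M$ onto the group of tuples in
$\Aut(A)^E$ whose entries all have the same image in $\Out(A)$. For $w\in A$, it
sends $\rho_e(w)$ to the tuple with $\ad_w$ in place $e$ and the identity
elsewhere.
\end{prop}

\begin{proof}
We have $v_e(\phi\psi)=v_e(\phi)\,\phi(v_e(\psi))$, so each $\pi_e$ is a
homomorphism. Since $u_e=v_{e^{-1}}^{-1}$, an element of $M$ amounts to an
arbitrary choice of $\phi|_A$ and of the elements $v_e$. As $A$ has trivial center,
the first assertion follows. The second is immediate from the definitions.
\end{proof}

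Thus the groups $K_e=\rho_e(A)\cong A$ are normal in $M$, they generate their
direct product, and the quotient of $M$ by this product is
$\Out(A)\cong GL_2(\Z)$. Moreover,
\begin{equation}
\label{eq:conjugation}
\phi\,\rho_e(w)\,\phi^{-1}=\rho_e\bigl(\pi_e(\phi)(w)\bigr)
\qquad(\phi\in M,\ w\in A).
\end{equation}
In particular, we have the following supply of flats.

\begin{cor}
\label{cor:flats}
Let $\phi\in M$ have infinite order in $\Out(A)$. For each $e\in E$, let $w_e$ be a
nontrivial element of $A$ fixed by $\pi_e(\phi)$. Then $\phi$ and the elements
$\rho_e(w_e)$ generate a flat.
\end{cor}

\begin{prop}
\label{prop:Mclosed}
The subgroup $M\cap N$ is closed in $N$.
\end{prop}

\begin{proof}
Let $U$ be the linear span in $kF$ of $A$, or of $AzA$ for some $z\in Z$. We claim
that there is a linear projection $\delta$ of $kF$ onto $U$ with
$\delta(I^j)\subset I^{j-1}$ for all $j\geq 1$. In the first case, take the ring
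homomorphism $\varepsilon$ which fixes $A$ and sends $Z$ to $1$. In the second,
take the Fox derivation determined by
\[
\delta(uv)=\delta(u)\varepsilon(v)+\varepsilon(u)\delta(v),\qquad
\delta(z)=z,\qquad \delta(b)=0\quad (b\in X\setminus\{z\}).
\]
It takes values in $U$ and fixes each element of $AzA$. The required estimate holds
because $\varepsilon(I)\subset I$. This proves the claim. If $w\in U+I^j$, then
$w-\delta(w)\in I^{j-1}$. Hence, by (D), $U=\bigcap_j(U+I^j)$.

Now $M$ is the common stabilizer of these subspaces $U$. If $g\in N\setminus M$, it
follows that $g$ moves the image $\overline U$ of some $U$ in some $\Lambda_j$. Let
$h=\dim\overline U$, and let $v$ span the line $\bigwedge^h\overline U$ in
$\bigwedge^h\Lambda_j$. The element $g$ moves this line. The group $M\cap N$
preserves it, and so fixes $v$, by unipotence.
\end{proof}

\section{counting twists}
\label{sec:counting}

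In this section, we apply Proposition \ref{prop:rank} to two kinds of flats in $M$
and compare the answers.

The automorphism $\tau$ of $A$ given by $x\mapsto x$, $y\mapsto yx$ fixes
$\langle x,yxy^{-1}\rangle$ pointwise. We call $w\in A$ \emph{special} if it is
nontrivial and is conjugate in $A$ to an element of this subgroup.

\begin{prop}
\label{prop:special}
Let $J\subset E$. Suppose that, for each $e\in J$, there is a special element $w_e$
with $\rho_e(w_e)\in N$. Then $|J|\leq a$.
\end{prop}

\begin{proof}
Put $w_e=x$ for $e\notin J$. Each $w_e$ is fixed by a conjugate of $\tau$ by an
inner automorphism of $A$. These conjugates have the same image in $\Out(A)$, so
they are the entries $\pi_e(\phi)$ of some $\phi\in M$. Now apply Proposition
\ref{prop:rank} to the flat of Corollary \ref{cor:flats}.
\end{proof}

Let $T_x\subset M$ be the flat consisting of the automorphisms $t$ of the form
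\[
t(x)=x,\qquad t(b)=x^{\lambda_b}\,b\,x^{\mu_b}\quad(b\in X\setminus\{x\}).
\]
It does not depend on the choice of $y$. For $t\in T_x$, the automorphism
$\pi_e(t)$ fixes $x$ and sends $y$ to $x^iyx^j$, where
\begin{equation}
\label{eq:exponents}
i+j=\lambda_y+\mu_y,\qquad
i=\begin{cases}
\lambda_y & \text{if } e=0,\\
\lambda_y+\mu_z & \text{if } e=z\in Z,\\
\lambda_y-\lambda_z & \text{if } e=z^{-1}\in Z^{-1}.
\end{cases}
\end{equation}

\begin{prop}
\label{prop:commutator}
Let $t\in T_x$ and $e\in E$, and suppose that $\pi_e(t)$ is not the identity. Then
there is a conjugate $u\in A$ of $x^m$ such that $\rho_e(u)\in\Gamma$ and
$[t,\rho_e(u)]=\rho_e(w)$ with $w$ special.
\end{prop}

\begin{proof}
By \eqref{eq:conjugation}, $w=\pi_e(t)(u)\,u^{-1}$. If $i\neq 0$, take
$u=yx^my^{-1}$, so that $w=[x^i,u]$. Otherwise $j\neq 0$, and we take
$u=y^{-1}x^my$, so that $w=[x^{-j},u]$ lies in
$y^{-1}\langle x,yxy^{-1}\rangle y$. In both cases $w\neq 1$, and $\rho_e(u)$ is an
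$m$-th power.
\end{proof}

\begin{prop}
\label{prop:threevalues}
Suppose that $a<d-1$. Then $a=1$, and $N$ contains a nontrivial power of $\ad_x$
for every primitive element $x$ of $F$.
\end{prop}

\begin{proof}
Extend $x$ to a basis $X$. Given $y\in X\setminus\{x\}$, let $J$ be the set of
$e\in E$ such that $\pi_e$ is nontrivial on $T_x\cap N$. Since $\Gamma$ normalizes
$N$, Propositions \ref{prop:commutator} and \ref{prop:special} give $|J|\leq a$. In
particular, $J\neq E$. By \eqref{eq:exponents}, every $t\in T_x\cap N$ therefore
satisfies $\lambda_y+\mu_y=0$.

This holds for every choice of $y$, so $\mu_b=-\lambda_b$ for all $b$. Now fix $y$.
For $t\in T_x\cap N$, formula \eqref{eq:exponents} shows that each $\pi_e(t)$ is
conjugation by a power of $x$, and that $\pi_z(t)=\pi_{z^{-1}}(t)$ for all
$z\in Z$. Suppose that $J$ contains exactly $s$ pairs $\{z,z^{-1}\}$. Since $t$ is
determined by the entries $\pi_e(t)$, Proposition \ref{prop:rank} gives
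\[
a=\operatorname{rank}(T_x\cap N)\leq |J|-s\leq a-s .
\]
Hence $s=0$ and $J\subset\{0\}$. Thus $T_x\cap N\subset\langle\ad_x\rangle$. As
$a\geq 1$, both assertions follow.
\end{proof}

\section{detecting inner automorphisms}
\label{sec:inner}

In this section, we assume that $a=1$, and we show that $N$ is a subgroup of finite
index of $\Inn(F)$. Let $N_0=N\cap\Inn(F)$.

\begin{prop}
\label{prop:innerindex}
The group $N_0$ has finite index in $\Inn(F)$.
\end{prop}

\begin{proof}
Let $R$ be the set of $w\in F$ such that $\ad_w$ lies in each of the finitely many
conjugates of $N$ in $\Aut(F)$. This is a characteristic subgroup of $F$. By
Proposition \ref{prop:threevalues}, each conjugate of $N$ contains a nontrivial
power of $\ad_x$. Enlarging $m$, we may assume that $x^m\in R$.

Let $F_\Gamma=\Gamma\cap\Inn(F)$, and let $D$ be the subgroup of $\Gamma$ acting
trivially on $F/R$. Since $[\phi,\ad_w]=\ad_{\phi(w)w^{-1}}$, we have
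$[D,F_\Gamma]\subset N$. Let $T'\cong\Z^{d-1}$ be the group of $m$-th powers in
$T_x$ with $\lambda_y=0$. Note that $T'\subset D$.

We claim that $T'\cap NF_\Gamma$ is trivial. Let $t$ be a nontrivial element of
this intersection. By \eqref{eq:exponents}, $\pi_e(t)$ is nontrivial for some
$e\neq 0$. Take $u$ and $w$ from Proposition \ref{prop:commutator}. Then $u\in R$,
so $\rho_e(u)\in D$. Since $t\in NF_\Gamma$, it follows that
$\rho_e(w)=[t,\rho_e(u)]$ lies in $N$. But $\rho_0(x^m)\in N$ as well. Proposition
\ref{prop:special} gives $a\geq 2$, a contradiction.

Hence $Q$ contains $\Z^{d-1}\times(F_\Gamma/N_0)$. By Corollary
\ref{cor:quotient}(ii), $F_\Gamma/N_0$ is finite.
\end{proof}

\begin{prop}
\label{prop:inner}
We have $N=N_0$.
\end{prop}

\begin{proof}
Suppose that the image $N/N_0$ of $N$ in $\Out(F)[\ell]$ is nontrivial.

First let $k=\Q$. By Propositions \ref{prop:positive} and \ref{prop:preimage}, the
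group $N\Inn(F)$ has nonzero rational homology in some degree at least $2$. By the
transfer, so does its subgroup of finite index $N$. This contradicts $a=1$.

Now let $k=\Fp$, and choose $\phi\in N\setminus N_0$. It has infinite order modulo
$N_0$, by (A). By (C), $N$ has a normal subgroup $W$ of $p$-power index which does
not contain $N_0$. The group $N_0$ is finitely generated, by Proposition
\ref{prop:innerindex}. So, after replacing $\phi$ by a power, we may assume that
$\phi\in W$ and that $\phi$ acts trivially on $H^1(N_0;k)$. By (C) again, $N$ has a
normal subgroup $W'\supset N_0$ of $p$-power index with $\phi\notin W'$.

The group $N_1=N_0W\cap\langle\phi\rangle W'$ contains
$L=N_0\rtimes\langle\phi\rangle$. The nontrivial $p$-group $N_0W/W$ provides a
class $\alpha\in H^1(N_1;k)$ which is nonzero on $N_0$. The nontrivial cyclic
$p$-group $\langle\phi\rangle W'/W'$ provides a class $\beta\in H^1(N_1;k)$ with
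$\beta(N_0)=0$ and $\beta(\phi)=1$. In the Wang sequence
\[
H^1(N_0;k)\xrightarrow{\ \phi-1\ }H^1(N_0;k)\longrightarrow H^2(L;k),
\]
the first map is zero, and the second sends $\alpha|_{N_0}$ to
$\pm(\beta\cup\alpha)|_L$. Hence $\beta\cup\alpha\neq 0$, and so
$H_2(N;k[N/N_1])=H_2(N_1;k)\neq 0$. But $N$ acts on $N/N_1$ through the finite
$p$-group $N/(W\cap W')$, so $k[N/N_1]$ is unipotent. This contradicts
\eqref{eq:unipotent}.
\end{proof}

\section{excluding codimension one}
\label{sec:codim}

In this section, we assume that $a=d-1$, and we derive a contradiction.

Call an automorphism of $F$ \emph{null} if some positive power of it lies in $N$,
and \emph{essential} otherwise. These properties are invariant under conjugation by
$\Gamma$. A product of commuting null elements is null. By Proposition
\ref{prop:rank}, every generating set of a flat contains an essential element.

Let $M$ be any of the groups of Section \ref{sec:factors}. Let $\mathcal{G}(M)$ be
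the graph whose vertices are the essential elements of $M$, two of them being
adjacent when they commute. The group $M\cap\Gamma$ acts on it by conjugation.

\begin{prop}
\label{prop:components}
No connected component of $\mathcal{G}(M)$ is invariant under $M\cap\Gamma$.
\end{prop}

\begin{proof}
The image $B$ of $M\cap\Gamma$ in $Q$ is finitely generated. It is infinite, since
$M$ contains a flat. By Corollary \ref{cor:quotient}(iii), $B$ acts on a tree as in
(E). If $g\in M$ is essential, then $g^m$ has infinite order in $B$. It therefore
has either a unique fixed vertex or an axis. Denote this vertex or axis by $Y(g)$.
If $g$ and $h$ are adjacent, then $h^m$ preserves $Y(g)$ and $g^m$ preserves
$Y(h)$, whence $Y(g)=Y(h)$.

Suppose that some component is invariant. Then $B$ preserves the corresponding set
$Y(g)$, which must be a line. As edge stabilizers are finite, $B$ has an infinite
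cyclic subgroup $\langle s\rangle$ of finite index. Let $M_1$ be its preimage in
$M\cap\Gamma$. The kernel of $M_1\to\langle s\rangle$ is $M\cap N$.

The group $M_1$ has finite index in $M$. Its image in $\Out(A)=GL_2(\Z)$ lies in a
principal congruence subgroup of level at least $3$, and so is free. By Proposition
\ref{prop:fiberproduct}, $M_1$ therefore has a normal series of length $d$ whose
factors are finitely generated nonabelian free groups. The first homology of such a
free group, with coefficients in a nonzero finite dimensional vector space over any
field, is nonzero and finite dimensional, by an Euler characteristic count. By the
Hochschild--Serre spectral sequence, $H_d(M_1;-)$ is the composition of the $d$
functors $H_1$ of the factors. Taking as coefficients the field of rational
functions $k(s)$, we get
\[
H_d(M\cap N;k)\otimes_{k[s^{\pm1}]}k(s)=H_d(M_1;k(s))\neq 0 .
\]
By Proposition \ref{prop:Mclosed}, we may apply Proposition \ref{prop:cycles} with
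$G=N$, $S=M\cap N$ and $r=0$. It gives $a\geq d$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:onefactor}
At most one of the groups $K_e$, $e\in E$, contains an essential element.
\end{cor}

\begin{proof}
If $K_e$ and $K_{e'}$ both do, then their essential elements together span a
connected invariant subgraph of $\mathcal{G}(M)$.
\end{proof}

Given a basis $X$ and $x\in X$, let $E_x=(X\setminus\{x\})^{\pm1}\cup\{0\}$. The
elements $\rho_e(x)$, $e\in E_x$, generate the flat $T_x$ and satisfy
\begin{equation}
\label{eq:relation}
\prod_{e\in E_x}\rho_e(x)=1 .
\end{equation}

\begin{prop}
\label{prop:rankthree}
We have $n=3$. For every basis $\{x,y,z\}$ of $F$, exactly two of the elements
$\rho_e(x)$, $e\in E_x$, are essential, one with $e\in\{y,y^{-1}\}$ and one with
$e\in\{z,z^{-1}\}$.
\end{prop}

\begin{proof}
At least one of the generators $\rho_e(x)$ is essential. By \eqref{eq:relation}, at
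least two are. Let $e$ and $e'$ be the indices of any two essential ones. By
Corollary \ref{cor:onefactor}, the pair $\{e,e'\}$ meets $\{y,y^{-1}\}$ for every
$y\in X\setminus\{x\}$. Both assertions follow.
\end{proof}

Let $\{x,y,z\}$ be a basis. By Corollary \ref{cor:onefactor}, the letter
$e\in\{z,z^{-1}\}$ for which $\rho_e(x)$ is essential is also the one for which
$\rho_e(y)$ is essential. We say that this letter is \emph{positive} in the given
basis. In the same way, exactly one of $x^{\pm1}$ and exactly one of $y^{\pm1}$ is
positive. Inverting elements of the basis does not change the three positive
letters.

\begin{prop}
\label{prop:codimone}
The case $a=d-1$ does not occur.
\end{prop}

\begin{proof}
Write $F=A*\langle z\rangle$, where $z$ is positive in a basis consisting of $z$
and a basis of $A$. The groups $M$ and $K_e$ depend only on $A$ and $z$. By
Corollary \ref{cor:onefactor}, all elements of $K_0$ and $K_{z^{-1}}$ are null. By
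Proposition \ref{prop:rankthree}, $\rho_z(x)$ is then essential for every primitive
element $x$ of $A$.

Let $\{x,y\}$ be any basis of $A$. We claim that $\rho_z(x)$ and $\rho_z(y)$ lie in
the same component of $\mathcal{G}(M)$. Since an essential element is adjacent to
its inverse, we may assume that $x$ and $y$ are positive in $\{x,y,z\}$. All
symbols $\rho_e$ below refer to this basis.

The elements $\rho_0(z)$, $\rho_{x^{-1}}(z)$ and $\rho_{y^{-1}}(z)$ are null. By
\eqref{eq:relation}, so is $\rho_x(z)\rho_y(z)$. This automorphism sends $x$ to
$xz$, and it fixes $z$ and $y'=yx^{-1}$. Hence $x$ is not positive in the basis
$\{x,y',z\}$. Consequently, the automorphism
\[
\theta:\quad x\mapsto xy',\qquad y'\mapsto y',\qquad z\mapsto z
\]
is null. It lies in $M$, and $\pi_e(\theta)=\theta|_A$ fixes $c=[x,y']=[x,y]$ for
every $e\in E$. By Corollary \ref{cor:flats}, the elements $\theta$, $\rho_0(c)$,
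$\rho_{z^{-1}}(c)$ and $\rho_z(c)$ generate a flat. The first three are null, so
$\rho_z(c)$ is essential.

The essential element $\rho_y(x)\in M$ fixes $x$, $c$ and $z$. The essential
element $\rho_x(y)\in M$ fixes $y$, $c$ and $z$. By \eqref{eq:conjugation},
\[
\rho_z(x),\quad \rho_y(x),\quad \rho_z(c),\quad \rho_x(y),\quad \rho_z(y)
\]
is a path in $\mathcal{G}(M)$. This proves the claim.

By Nielsen's theorem, any two bases of $A$ are joined by a sequence of bases in
which consecutive terms share an element. So the elements $\rho_z(x)$, with $x$
primitive in $A$, all lie in one component. By \eqref{eq:conjugation}, they are
permuted by $M$. This contradicts Proposition \ref{prop:components}.
\end{proof}

\section{the main results}
\label{sec:main}

\begin{thm}
\label{thm:aut}
Let $n\geq 3$. Let $N$ be a nontrivial virtually normal subgroup of $\Aut(F_n)$
which is contained in $\Aut(F_n)[\ell]$. Then the top homology of $N$ is finite
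dimensional over $k$ if and only if $N$ is a subgroup of finite index of
$\Inn(F_n)$ or of $\Aut(F_n)$.
\end{thm}

\begin{proof}
In the two cases listed, $N$ has a finite classifying space, being either a free
group of finite rank or covered by (A).

Conversely, suppose that the top homology is finite dimensional. By Proposition
\ref{prop:threevalues}, $a(N)$ is $1$, $d-1$ or $d$. If $a(N)=1$, then $N$ is a
subgroup of finite index of $\Inn(F_n)$, by Propositions \ref{prop:innerindex} and
\ref{prop:inner}. The value $d-1$ is excluded by Proposition \ref{prop:codimone}.
If $a(N)=d$, then $\Gamma/N$ is finite, by Corollary \ref{cor:quotient}(ii) with
$r=0$.
\end{proof}

\begin{thm}
\label{thm:out}
Let $n\geq 3$. Let $N$ be a nontrivial virtually normal subgroup of infinite index
in $\Out(F_n)$ which is contained in $\Out(F_n)[\ell]$. Then the top homology of
$N$ is infinite dimensional over $k$.
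\end{thm}

\begin{proof}
The preimage $\widetilde N$ of $N$ is virtually normal in $\Aut(F_n)$ and lies in
$\Aut(F_n)[\ell]$. It has infinite index and is not contained in $\Inn(F_n)$. By
Theorem \ref{thm:aut}, its top homology is infinite dimensional. By Proposition
\ref{prop:preimage}, so is that of $N$.
\end{proof}

\begin{cor}
Let $n\geq 3$, and let $N$ be an infinite virtually normal subgroup of infinite
index in $\Out(F_n)$. Then $H_q(N\cap\Out(F_n)[3];\Z)$ is not finitely generated
for some $q$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:out} to $N\cap\Out(F_n)[3]$ with $k=\mathbb{F}_3$, and use
the universal coefficient theorem.
\end{proof}

\end{document}
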